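\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}

\title{\bf The Honeycomb Hubbard Model at van Hove Filling\\ without Sector Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

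\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rivasseau and Wang, the weakly interacting Hubbard model on the honeycomb
lattice, renormalized so that its Fermi surface is made of triangles, violates Salmhofer's
Fermi liquid criterion. We give a short proof, with the same domain of analyticity
$|\lambda|<c/\log^2T$ and the same lower bound, of order $\lambda^2/T$, on a second
derivative of the self-energy. No ultraviolet cutoff is imposed.

The proof has two parts. We first obtain the counter-term, the self-energy and all connected
Schwinger functions from one contraction mapping, using only bounds in position space. We then
compute the low temperature limit of the sunset graph and control the higher orders by the
Schwarz lemma.
\end{abstract}

\section{Introduction}

The Hubbard model on the honeycomb lattice is the basic model of interacting electrons in
graphene. At half-filling its Fermi surface consists of two points, and Giuliani and
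Mastropietro \cite{GM} constructed it at weak coupling down to zero temperature. When doping
raises the chemical potential to the value of the hopping parameter, the Fermi surface becomes
a union of triangles, with flat sides and van Hove singularities at the corners.

Rivasseau and Wang \cite{RW} studied this filling. Their theorem says that, with a counter-term
which fixes the Fermi surface, perturbation theory converges for $|\lambda|<c/\log^2T$, and that
the self-energy is uniformly $C^1$ but not uniformly $C^2$ there. So the model is not a Fermi
liquid in the sense of \cite{Sa}. Their proof extends the work of Rivasseau \cite{Riv} and of
Afchain, Magnen and Rivasseau \cite{AMR1,AMR2} on the half-filled square lattice, and it is the
only one we know of. It uses a jungle expansion, Gallavotti--Nicol\`o trees, three sector
counting lemmas, localization on the Fermi surface, two successive multi-arch expansions and a
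ring construction based on Menger's theorem.

In this paper we prove the theorem without these tools. Three observations replace them.
\begin{enumerate}
\item There are $J\sim|\log T|$ scales. The propagator of scale $j$ has $L^1$ norm $O(J2^j)$ and
squared Gram constant $O(J2^{-j})$. Hence one step of the renormalization group converges for
$|\lambda|J^2\ll1$ with no use of momentum conservation, and the only danger is the accumulation
of marginal terms over $J$ steps. Now the factor $J$ in the Gram constant comes from a small set
of positions, and it disappears when a loop line is averaged against a tree line. After Wick
ordering, every loop line is averaged in this way. Expanding the loop determinant along two rows
then gains $J^{-2}$, which is enough.
\item We let the counter-term cancel the zero-frequency self-energy on the whole Brillouin zone.
Renormalization is then a subtraction in the frequency alone.
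\item We expand around the exact propagator. The self-energy is then one of the unknowns of a
fixed point equation, and irreducible graphs never have to be extracted.
\end{enumerate}

Several ingredients are borrowed. The boxes of Section \ref{s:multi} are dual to a coarse version
of the sectors of \cite{Riv,RW}. They serve only to estimate the free propagator, by an overlap
argument of the kind familiar from \cite{Co}. Wick ordering with respect to the remaining
covariance follows \cite{Sa,FKT}, and the summation over trees follows \cite{SW}. A few loops are
extracted from a convergent expansion to improve power counting in \cite{DR,FKT}, where the gain
comes from momentum conservation. Dressed propagators are used in \cite{BGM}, and the old idea of
a self-consistent expansion is discussed in \cite{FST}. The plan of the lower bound, namely to
linearize the sunset graph near a flat side and find a definite sign by residues, is that of
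\cite{AMR2,RW}. Beyond textbook facts we quote two general results: the tree formula
\eqref{tree}, and the determinant bound (D3) for time-ordered covariances.

\section{The Model and the Main Result}

\subsection{The lattice and the free Fermi surface}

Label the cells of the honeycomb lattice by $\xx\in\Lambda_L=(\Z/L\Z)^2$, the two sites of a cell
by $\alpha\in\{1,2\}$, and the spin by $\tau$. Let $\beta=1/T$, $x=(x_0,\xx)$ and $k=(k_0,\kk)$,
with $k_0\in(2\Z+1)\pi T$. For functions or measures antiperiodic in $x_0$ we write
\[
\hat f(k)=\int dx\,e^{ik\cdot x}f(x),\qquad
\int dx=\int_0^\beta dx_0\sum_{\xx},\qquad \int dk=\frac1{\beta L^2}\sum_k ,
\]
with the usual modification for $L=\infty$. For a matrix, $|\cdot|$ is the operator norm.

When the hopping parameter and the chemical potential both equal $1$, the band matrix is
\[
E(\kk)=-\begin{pmatrix}1&\bar\Omega(\kk)\\ \Omega(\kk)&1\end{pmatrix},\qquad
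\Omega(\kk)=1+e^{-ik_1}+e^{-ik_2}.
\]
The free propagator is the antiperiodic function
\begin{equation}\label{Cx}
C(x)=\frac1{L^2}\sum_\kk e^{-i\kk\cdot\xx}\,\frac{e^{-x_0E(\kk)}}{1+e^{-\beta E(\kk)}},
\qquad 0<x_0\le\beta .
\end{equation}
It satisfies $|C(x)|\le1$ and
\begin{equation}\label{Ck}
\hat C(k)=(-ik_0+E(\kk))^{-1}
=\frac1{\zeta(k)}\begin{pmatrix}1+ik_0&-\bar\Omega\\-\Omega&1+ik_0\end{pmatrix},
\qquad \zeta(k)=k_0^2+e(\kk)-2ik_0,
\end{equation}
where
\begin{equation}\label{e}
e(\kk)=|\Omega(\kk)|^2-1=8\cos\frac{k_1}2\cos\frac{k_2}2\cos\frac{k_1-k_2}2 .
\end{equation}
The Fermi surface $\cF_0=\{e=0\}$ consists of the lines $k_1=\pi$, $k_2=\pi$ and $k_1-k_2=\pi$,
modulo $2\pi$. Our $(k_1,k_2)$ is $(\pi k_+,-\pi k_-)$ in the notation of \cite{RW}, so their
van Hove point $q_+=q_-=0$ is $\kk=(\pi,\pi)$.

\subsection{The interaction and the counter-term}

For a matrix function $A(\kk)=\sum_\xx e^{i\kk\cdot\xx}A(\xx)$, put
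$(a^+,Aa^-)=\sum a^+_{\xx\alpha\tau}A_{\alpha\alpha'}(\xx-\yy)a^-_{\yy\alpha'\tau}$, where $a^\pm$
are the creation and annihilation operators. The Hamiltonian is
\[
H_L=\big(a^+,(E+\delta E)a^-\big)
+\lambda\sum_{\xx,\alpha}a^+_{\xx\alpha\uparrow}a^-_{\xx\alpha\uparrow}
a^+_{\xx\alpha\downarrow}a^-_{\xx\alpha\downarrow}.
\]
(The interaction of \cite{RW} counts each site three times, which only rescales $\lambda$.) The
counter-term $\delta E(\kk)$ depends on $\lambda$ and $T$ and vanishes at $\lambda=0$. Let
$S^c_{2p}$ be the connected time-ordered Schwinger functions of the Gibbs state, with
$S_2^c=\langle\mathbf T a^-a^+\rangle$. The self-energy $\cE$ is defined by
\[
\hat S^c_2(k)^{-1}=-ik_0+E(\kk)+\delta E(\kk)+\cE(k).
\]
Since $0$ is not a Matsubara frequency, we follow \cite{BGM} and set
\[
\cE(0,\kk)=\tfrac12\big[\cE(\pi T,\kk)+\cE(-\pi T,\kk)\big],
\]
and likewise for other functions of $k$. A derivative in $k_0$ means the difference quotient
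between consecutive frequencies.

\begin{definition}[Renormalization conditions \cite{RW}]\label{d:ren}
We require that
(a) $\delta E(\kk)+\cE(0,\kk)=0$ for $\kk\in\cF_0$, and
(b) the ratio $(\delta E(\kk)+\cE(k))\hat C(k)$ be bounded.
\end{definition}

Salmhofer's criterion \cite{Sa} demands, among other things, constants $c_0,c_1>0$ such that the
second momentum derivatives of the infinite volume self-energy are bounded by $c_1$ whenever
$|\lambda\log T|<c_0$.

\subsection{The main result}

\begin{theorem}\label{main}
There are constants $0<c<0.01$, $K>0$ and $T_1>0$ such that the following holds for $0<T<T_1$ and
$\lambda$ in the disc $\cR_T=\{\lambda\in\mathbb C:|\lambda|<c/\log^2T\}$.
\begin{enumerate}
\item[(i)] For all large $L$ there is a counter-term $\delta E_L$, analytic in $\cR_T$ and
Hermitian for real $\lambda$, for which $\cE$ and all $S^c_{2p}$, $p\ge1$, are analytic in
$\cR_T$. As $L\to\infty$ these functions and $\delta E_L$ converge to analytic functions in
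$\cR_T$. The Taylor series of the limits are the infinite volume perturbation series of the
model with counter-term $\delta E=\lim\delta E_L$.
\item[(ii)] The limits satisfy the renormalization conditions, and for all $k$
\[
|\delta E|+|\cE|\le K|\lambda|,\qquad
|(\delta E+\cE)\hat C|+|\nabla_\kk\,\delta E|+|\nabla_k\,\cE|\le K|\lambda|^2\log^2T .
\]
\item[(iii)] The limit $\cE$ is $C^2$ in $\kk$, with $|\nabla^2_\kk\cE|\le K|\lambda|^2/T$, and
\begin{equation}\label{lower}
\big|\partial_{k_1}^2\cE_{\alpha\alpha'}(\pi T,\pi,\pi)\big|\ge\frac{|\lambda|^2}{KT},
\qquad\alpha,\alpha'=1,2 .
\end{equation}
The bound \eqref{lower} also holds for $\delta E+\cE$.
\end{enumerate}
Consequently the model does not satisfy Salmhofer's criterion.
\end{theorem}

The last assertion follows on taking $\lambda=c/(2\log^2T)$. As $T\to0$ we then have
$\lambda\log T\to0$, while the right side of \eqref{lower} diverges.

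\begin{remark}
As noted in \cite{RW}, Definition \ref{d:ren} does not determine the counter-term, and their
theorem asserts the existence of one. Ours satisfies (a) for every $\kk$. The statement about
$\delta E+\cE$ shows that the divergence survives in the full inverse propagator.
\end{remark}

From now on $T\le\frac12$, and $K$ denotes constants, changing from line to line, that do not
depend on $T$, $L$, $\lambda$ or the scale.

\section{The Multi-scale Analysis}\label{s:multi}

\subsection{Scales and weights}

Let $J=\lceil\log_2\beta\rceil$, so that $\beta\le2^J<2\beta$. Fix a smooth non-increasing
function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi_0=1-\chi(|\zeta|),\qquad
\chi_j=\chi(2^{j-1}|\zeta|)-\chi(2^j|\zeta|)\quad(1\le j\le J).
\]
Then $\chi_i\chi_j=0$ for $|i-j|\ge2$. At the Matsubara frequencies $|\zeta|\ge2\pi T$, so
$\sum_j\chi_j=1$. For $j\ge1$ let $C_j$ be the smooth function with $\hat C_j=\chi_j\hat C$. Let
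$C_0=C-\sum_{j\ge1}C_j$, so that $\hat C_0=\chi_0\hat C$.

Write $|x_0|$ and $|\xx|$ for the distances to the origin in $\mathbb R/\beta\Z$ and
$\Lambda_L$. Define
\begin{equation}\label{weight}
\omega_j(x)=1+2^{-j}\big(|x_0|+|\xx|+b_j|\xx|^2\big),\qquad b_j=\min(J2^{-j},\,J^22^{-J}),
\end{equation}
and $\|f\|_j=\int\omega_j|f|$ for a function or measure $f$. The coefficient $b_j$ is chosen so
that no logarithm is lost in Theorem \ref{main}(iii). Since $b_0=J^22^{-J}$ and
$b_0/b_i=\max(1,J2^{i-J})$, we have
\begin{gather}
\omega_j(x+y)\le2\omega_j(x)\omega_j(y),\qquad \omega_{j+1}\le\omega_j\le4\omega_{j+1},
\qquad 2^j(\omega_j-1)\le\omega_0,\label{w1}\\
2^j\omega_j\le(1+J2^{i-J})\,2^i\omega_i\qquad(j\le i).\label{w2}
\end{gather}
In particular $\|f*g\|_j\le2\|f\|_j\|g\|_j$.

\subsection{Decay of the sliced propagators}

Any two of the forms $k_1$, $k_2$, $k_1-k_2$ are unimodular coordinates for $\kk$. Let
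$(y_1,y_2)\in\Z^2$ be the dual coordinates of $\xx$. For each of these finitely many choices and
each integer $0\le s\le j$, consider the box
\[
Q=\{|x_0|\le2^j,\ |y_1|\le2^s,\ |y_2|\le2^{j-s}\}
\]
and the function
\[
\phi_Q(x)=\big(1+2^{-j}|x_0|+2^{-s}|y_1|+2^{s-j}|y_2|\big)^{-10}.
\]
Let $\cQ_j$ be the family of these boxes. The \emph{length} of $Q$ is $A_Q=\max(2^s,2^{j-s})$.
Each power of $2$ is the length of a bounded number of boxes in $\cQ_j$.

\begin{lemma}\label{l:box}
For $L=\infty$ and $0\le j\le J$,
\begin{equation}\label{box}
|C_j(x)|\le K2^{-j}\sum_{Q\in\cQ_j}\phi_Q(x)^2 .
\end{equation}
For $j\ge1$ the same bound holds for $2^j\partial_{x_0}C_j$, and $\int|\hat C_j|\,dk\le Kj2^{-j}$.
\end{lemma}

\begin{proof}
At most two factors of \eqref{e} vanish at any point. So every point of the Brillouin zone has a
neighborhood in which
\[
e=pq\,u(p,q),\qquad |p|,|q|\le1,
\]
where $p,q$ are two of the three forms shifted by constants, and $u$ is smooth and bounded away
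from zero. (A coordinate that does not correspond to a vanishing factor is shifted to equal
$\frac12$ at the point.) Fix a finite smooth partition of unity subordinate to such neighborhoods.

Let $j\ge1$. In each neighborhood insert $1=\sum_{s=0}^jv_s(p)$, with
$v_s=\chi(2^s|p|)-\chi(2^{s+1}|p|)$ for $s<j$ and $v_j=\chi(2^j|p|)$. In the piece with index $s$
use the variables $(k_0',p',q')=(2^jk_0,2^sp,2^{j-s}q)$, with $k_0$ real. We have
$\chi_j/\zeta=2^jf(2^j\zeta)$ for a fixed $f\in C_c^\infty(\mathbb C)$, and
\[
2^j\zeta=2^{-j}(k_0')^2+p'q'u-2ik_0' .
\]
On the support, $k_0'$, $p'$ and $p'q'$ are bounded. So is $q'$, because $|p'|\ge\frac12$ if
$s<j$, and $q'=q$ if $s=j$. Thus the piece is $2^j$ times a function of $(k_0',p',q')$ that is
supported in a fixed ball and has uniformly bounded derivatives of each order. The Jacobian is
$4^{-j}$. Hence its inverse Fourier integral is $2^{-j}$ times a function that decreases rapidly,
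uniformly in $j$ and $s$, in the variables $(2^{-j}x_0,2^{-s}y_1,2^{s-j}y_2)$. By Poisson's
formula the Matsubara sum is the antiperiodization of this integral, and since
$2^{-j}\beta\ge\frac12$ it is bounded by $K2^{-j}\phi_Q^2$. A derivative in $x_0$ inserts a factor
$2^{-j}k_0'$. Each of the $O(j)$ pieces contributes at most $K2^{-j}$ to $\int|\hat C_j|\,dk$.

For $j=0$ we get $|C_0|\le1+\sum_{j\ge1}Kj2^{-j}\le K$. Moreover $\chi_0\hat C$ is smooth, and
each of its derivatives of positive order is $O((1+k_0^2)^{-1})$. Summation by parts in $k_0$
and integration by parts in $\kk$ give $(|x_0|+|\xx|)^{20}|C_0(x)|\le K$.
\end{proof}

To measure a loop line $g$ averaged against a tree line $f$, define
\[
[f,g]_j=\sup_{y,\pm}\Big(\int\omega_j(x)\,|f(x)|\,|g(y\pm x)|^2\,dx\Big)^{1/2}.
\]
This is a seminorm in $g$. The next lemma says that on average $C_j$ has size $2^{-j}$, although
its supremum is only bounded by $KJ2^{-j}$.

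\begin{lemma}\label{l:avg}
There is $L_0(T)$ such that, for $L_0(T)\le L\le\infty$ and $0\le j\le i\le J$,
\begin{equation}\label{avg}
\|C_j\|_j\le KJ2^j,\qquad [C_j,C_i]_j\le K(J2^j)^{1/2}(1+i-j)2^{-i}.
\end{equation}
For $j\ge1$ also $\|\partial_{x_0}C_j\|_j\le KJ$ and $\int|\hat C_j|\,dk\le Kj2^{-j}$.
\end{lemma}

\begin{proof}
First let $L=\infty$. For $Q\in\cQ_j$ put $c_Q=1+J4^{-j}A_Q^2$. Then $\omega_j\phi_Q\le Kc_Q$, so
\begin{equation}\label{cQ}
\omega_j|C_j|\le K2^{-j}\sum_{Q\in\cQ_j}c_Q\phi_Q,\qquad
\sum_{Q\in\cQ_j}c_Q\le KJ,\qquad \int\phi_Q\le K4^j .
\end{equation}
This bounds $\|C_j\|_j$, and $\|\partial_{x_0}C_j\|_j$ is bounded in the same way.

Let $Q\in\cQ_j$ and $Q'\in\cQ_i$ have lengths $A$ and $A'$. The spatial section of the dilated box
$nQ$ has diameter at most $KnA$ and lies in a strip of width $Kn2^j/A$. Whatever the
orientations, the intersection of $nQ$ with a translate of $n'Q'$ therefore has measure at most
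\[
K(nn')^3\,2^j\min(A,A')\min(2^j/A,\,2^i/A').
\]
Since $\phi_Q\le\sum_{n\ge1}n^{-10}\mathbf 1_{nQ}$, it follows that
\[
\int\phi_Q(x)\phi_{Q'}(y\pm x)\,dx\le K4^j\min(1,A'/A)\min(1,2^{i-j}A/A').
\]
The square root of the right side decreases geometrically as $A'$ leaves the interval
$[A,2^{i-j}A]$. As $|C_i|\le K2^{-i}\sum_{Q'}\phi_{Q'}^{1/2}$, Minkowski's inequality gives
\[
\Big(\int\phi_Q(x)|C_i(y\pm x)|^2dx\Big)^{1/2}\le K2^{j-i}(1+i-j).
\]
Squaring and using \eqref{cQ} proves the second bound in \eqref{avg}.

For finite $L$, $C_j$ is the periodization of its infinite volume version. At fixed $T$ only
finitely many rapidly decreasing functions are involved, so each quantity in the lemma tends to
its infinite volume value as $L\to\infty$. It suffices to double $K$.
\end{proof}

Until Section \ref{s:limit} we assume $L_0(T)\le L<\infty$.

\subsection{The dressed propagators}

Let $\Sigma$ be a $2\times2$ matrix of complex measures in $x$, antiperiodic in $x_0$. It will be
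the self-energy without the tadpole. Put
\[
\hat R(k)=\hat\Sigma(k)-\hat\Sigma(0,\kk),\qquad
\hat G=(\hat C^{-1}+\hat R)^{-1},\qquad \hat G_j=\chi_j\hat G .
\]

\begin{lemma}\label{l:dress}
There is a constant $\eps_0>0$ such that, if $\|\Sigma\|_0<\eps_0/J$, then $\hat G$ exists and
$G_j=Z_j*C_j$, where $Z_j$ is a measure depending analytically on $\Sigma$, with $\|Z_j\|_j\le2$.
The function $G_j-C_j$ is continuous.
\end{lemma}

\begin{proof}
Taking $y_0\in(-\beta/2,\beta/2]$, we have
\[
C_i*R\,(x)=\int\big[C_i(x-y)-\cos(\pi Ty_0)\,C_i(x_0,\xx-\yy)\big]\,\Sigma(dy).
\]
Translation by $y$ multiplies $\|\cdot\|_i$ by at most $2\omega_i(y)$, and
$1-\cos(\pi Ty_0)\le K\min(1,2^{-i}|y_0|)$. For $i\ge1$, Lemma \ref{l:avg} and \eqref{w1} thus
bound the norm $\|\cdot\|_i$ of the bracket by
\[
KJ2^i\,\omega_i(y)\min(1,2^{-i}|y_0|)\le2KJ2^i(\omega_i(y)-1)\le2KJ\omega_0(y).
\]
For $i=0$ each of the two terms obeys the last bound separately. Hence
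$\|C_i*R\|_i\le KJ\|\Sigma\|_0$.

Let $\tilde C_j=\sum_{|i-j|\le1}C_i$. Its Fourier transform equals $\hat C$ wherever
$\chi_j\ne0$, and $\|\tilde C_j*R\|_j\le\frac14$ if $\eps_0$ is small. So
$|\hat C\hat R|\le\frac14$ everywhere, and we can take
$Z_j=\sum_{n\ge0}(-\tilde C_j*R)^{*n}$. Finally, $G_j-C_j$ is the convolution of an integrable
function with a bounded one.
\end{proof}

We say that a covariance $\Gamma$ has \emph{determinant constant} $\kappa$ if
\[
\Big|\det\big[\langle u_a,u'_b\rangle\,\Gamma_{\alpha_a\alpha'_b}(x_a-x'_b)\big]_{a,b=1}^n\Big|
\le\kappa^{2n}
\]
for all $n$, all points and indices, and all unit vectors $u_a,u_b'$ of a finite-dimensional
Hilbert space. A Kronecker symbol for the spins can be included in the scalar product. We use
three facts.
\begin{itemize}
\item[(D1)] For continuous $\Gamma$ one can take $\kappa^2=\int|\hat\Gamma|\,dk$, by Gram's
inequality.
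\item[(D2)] Determinant constants add when covariances are added. This follows from Laplace's
expansion and $\sum_r\binom nr^2\kappa_1^{2r}\kappa_2^{2n-2r}\le(\kappa_1+\kappa_2)^{2n}$.
\item[(D3)] The time-ordered covariance of any self-adjoint one-particle Hamiltonian on a lattice,
in particular \eqref{Cx}, has determinant constant $2$. See \cite{PS} and
\cite[Appendix A]{DS}.
\end{itemize}

\begin{corollary}\label{c:G}
Let $\|\Sigma\|_0<\eps_0/J$, $D_j=\sum_{i>j}G_i$ and $h_j=(J2^{-j})^{1/2}$. Then $G_j$ and $D_j$
have determinant constant $Kh_j$, and
\begin{equation}\label{Gbounds}
\|G_j\|_j\le KJ2^j,\qquad \big[G_j,\,|G_j|+|D_j|\big]_j^2\le KJ2^j\cdot4^{-j}.
\end{equation}
Moreover $G=\sum_jG_j$ satisfies $\sup|G|\le K$.
\end{corollary}

\begin{proof}
By \eqref{w1} and Minkowski's inequality, $\|G_j\|_j\le4\|C_j\|_j$ and
$[G_j,G_i]_j\le4[C_j,C_i]_j$. Summing \eqref{avg} over $i\ge j$ gives \eqref{Gbounds}. For
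$i\ge1$ we have $\int|\hat G_i|\,dk\le Ki2^{-i}$, so (D1) applies to all $D_j$ and to $G_j$ for
$j\ge1$. The function $G_0-C$ is continuous, and its Fourier transform
$-\hat C\hat R\hat G_0-\sum_{i\ge1}\hat C_i$ has $L^1$ norm at most $K$, the first term being
$O((1+k_0^2)^{-1})$. By (D1)--(D3), $G_0$ has determinant constant $K$. The same estimates bound
$\sup|G|$.
\end{proof}

\section{The Perturbation Expansion}

\subsection{The tree formula and the power counting theorem}

Let $\psi^\pm_\xi$, $\xi=(x,\alpha,\tau)$, be Grassmann fields. We consider series
$W=\sum_{m\ge1}W^{(m)}$,
\[
W^{(m)}=\int w_m(d\xi_1\cdots d\xi_{2m})\,
\psi^+_{\xi_1}\cdots\psi^+_{\xi_m}\psi^-_{\xi_{m+1}}\cdots\psi^-_{\xi_{2m}},
\]
invariant under translations and spin rotations. A series is just its sequence of kernels $w_m$.
These are complex measures, antiperiodic in each time and antisymmetric in each group of $m$
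variables. Terms without fields are always dropped. Put
\[
|W^{(m)}|_j=\frac1{\beta L^2}\int\max_{a,b}\omega_j(x_a-x_b)\;|w_m|(d\xi_1\cdots d\xi_{2m}).
\]
Antisymmetrization does not increase this norm. A quadratic term has the form
$(\psi^+,\Sigma\psi^-)$, and its norm is at least $\|\Sigma\|_j$. The Hubbard interaction
\[
V=\sum_\alpha\int dx\,\psi^+_{x\alpha\uparrow}\psi^-_{x\alpha\uparrow}
\psi^+_{x\alpha\downarrow}\psi^-_{x\alpha\downarrow}
\]
has $|V|_j\le2$.

For a bounded covariance $\Gamma$, let $\Delta_\Gamma$ be the Laplacian that contracts one pair
$\psi^-_\xi\psi^+_{\xi'}$ to $\delta_{\tau\tau'}\Gamma_{\alpha\alpha'}(x-x')$. Then
$e^{\Delta_\Gamma}$ is Gaussian convolution and $e^{-\Delta_\Gamma}$ is Wick ordering. The
integration of scale $j$, in Wick ordered form, is the map
\begin{equation}\label{step}
W\longmapsto e^{\Delta_{D_j}}\log e^{\Delta_{G_j}}\exp\big(e^{-\Delta_{G_j+D_j}}W\big)=:W+F_j(W).
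\end{equation}

We recall the Brydges--Battle--Federbush formula \cite[Theorem 3]{SW}. Take copies
$\psi_1,\dots,\psi_n$ of the fields, and let $\Delta^{vv'}_\Gamma$ contract $\psi_v^-$ with
$\psi^+_{v'}$. For an even polynomial $U$, the term of order $n$ in $\log e^{\Delta_\Gamma}e^U$ is
\begin{equation}\label{tree}
\frac1{n!}\sum_{\cT}\int dP_\cT(\sigma)\;
e^{\sum_{v,v'}\sigma_{vv'}\Delta^{vv'}_\Gamma}
\prod_{\{v,v'\}\in\cT}\big(\Delta_\Gamma^{vv'}+\Delta_\Gamma^{v'v}\big)
\prod_{v=1}^nU(\psi_v)\,\Big|_{\psi_v=\psi}.
\end{equation}
Here $\cT$ runs over the trees on $\{1,\dots,n\}$, and $P_\cT$ is a probability measure on real
positive semidefinite matrices $\sigma$ with unit diagonal. The formula is a multilinear identity
for monomials, so it holds for measure kernels by integration.

In \eqref{step} the two Wick orderings add
$\sum_{v,v'}\Delta^{vv'}_{D_j}-\sum_v\Delta^{vv}_{G_j+D_j}$ to the exponent. So $F_j(W)$ is the sum
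over $n\ge2$ of \eqref{tree} with $U=W$, with tree lines $G_j$, and with $\sigma_{vv'}\Gamma$
replaced by the loop covariance
\begin{equation}\label{M}
M_{vv'}=\sigma_{vv'}G_j+D_j-\delta_{vv'}(G_j+D_j).
\end{equation}
Note that $M_{vv}=0$. We take this expansion as the definition of $F_j(W)$ for any series $W$.

For $\rho\ge1$ define two norms, with $t_+=\max(t,0)$:
\begin{align*}
\|W\|_j^{\rin}&=4^j\sum_{m\ge1}J^{(2-m)_+}\,2^m(\rho h_j)^{2m}\,|W^{(m)}|_j,\\
\|W\|_j^{\rout}&=4^j\sum_{m\ge1}J^{(3-m)_+}\,(\rho h_j)^{2m}\,|W^{(m)}|_j .
\end{align*}
In the second norm the terms with two and four legs carry one more factor $J$. This factor will
pay for the sum over scales.

\begin{theorem}[Power counting]\label{t:pc}
There is a constant $\rho\ge1$ such that, if $\|\Sigma\|_0<\eps_0/J$ and $\|W\|_j^\rin<\frac18$,
the expansion of $F_j(W)$ converges absolutely, is analytic in $(W,\Sigma)$, and satisfies
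\[
\|F_j(W)\|_j^{\rout}\le32\,\big(\|W\|_j^{\rin}\big)^2 .
\]
\end{theorem}

\subsection{The gain from two loop lines}

We first bound a single term. It is specified by $\cT$, by $\sigma$, by the number $2m_v$ of legs
at each vertex, by the legs at the ends of each tree line, and by the set of $2\ell$ further legs
contracted with \eqref{M}. The sum over the pairings of these $2\ell$ legs is an
$\ell\times\ell$ determinant, which we denote by $\det M$.

\begin{lemma}\label{l:loop}
The norm $|\cdot|_j$ of such a term is at most
\[
4^n\,(KJ2^j)^{n-1}\,(KJ2^{-j})^{\ell}\,J^{-\min(\ell,2)}\prod_{v=1}^n|W^{(m_v)}|_j .
\]
\end{lemma}

\begin{proof}
Use as integration variables one overall translation, the relative positions of the legs within
each vertex, and the argument $z_l$ of each tree line $l$. The translation cancels
$1/(\beta L^2)$. Following paths in the tree and using \eqref{w1}, we bound the weight of the term
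by $4^n$ times the product of the weights of the vertices and of the $\omega_j(z_l)$. The norm is
therefore at most $4^n\int|\det M|\,d\nu$, where $\nu$ is the product of the weighted vertex
measures and of the measures $\omega_j(z_l)|G_j(z_l)|\,dz_l$. By \eqref{Gbounds},
\[
\int d\nu\le\mathcal N:=(KJ2^j)^{n-1}\prod_v|W^{(m_v)}|_j .
\]

A non-zero entry $M_{ab}$ joins legs of two \emph{different} vertices. Choose a line $l$ on the
tree path between them. Then $|M_{ab}|\le(|G_j|+|D_j|)(y\pm z_l)$, where $y$ does not depend on
$z_l$. Integrating over $z_l$ first, the second bound in \eqref{Gbounds} gives
\begin{equation}\label{entry}
\int|M_{ab}|^2\,d\nu\le4^{-j}\mathcal N .
\end{equation}

Each of $\sigma_{vv'}$, $1$ and $\delta_{vv'}$ is a matrix of scalar products of unit vectors. By
Corollary \ref{c:G} and the argument of (D2), every minor of $M$ of size $\ell'$ is at most
$(KJ2^{-j})^{\ell'}$ in modulus. Expand $\det M$ along $r=\min(\ell,2)$ rows. This produces at
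most $2^\ell$ terms, each a product of $r$ entries and a minor of size $\ell-r$. By \eqref{entry}
and the Cauchy--Schwarz inequality,
\[
\int|\det M|\,d\nu\le2^\ell\,(KJ2^{-j})^{\ell-r}\,2^{-jr}\mathcal N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pc}]
Consider a term with $n\ge2$ vertices, of which $n_1$ are quadratic, and with $2m\ge2$ external
legs. Counting legs gives $\ell+m-1=\sum_v(m_v-1)\ge n-n_1\ge2-n_1$. Since also $3-m\le2$,
\begin{equation}\label{count}
(3-m)_+\le\min(\ell,2)+n_1=\min(\ell,2)+\sum_v(2-m_v)_+ .
\end{equation}
Write the constant of Lemma \ref{l:loop} as $K_1^2$, with $K_1\ge1$, and note that
$J2^j=4^jh_j^2$. By that lemma and \eqref{count}, the term contributes to $\|F_j(W)\|^\rout_j$ at
most
\[
4^n\,\rho^{2m}K_1^{2(n-1)+2\ell}\prod_{v=1}^n4^jJ^{(2-m_v)_+}h_j^{2m_v}|W^{(m_v)}|_j .
\]
Thus each external leg costs $\rho$ and each contracted leg costs $K_1$.

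There are $(n-2)!/\prod_v(d_v-1)!$ trees with degrees $d_v$. At a vertex with $N=2m_v$ legs and
degree $d$, the tree lines can be attached in at most $N!/(N-d)!$ ways, and every other leg is
either external or in the determinant. The sum over these choices gives, for each vertex,
\[
\sum_{d\ge1}d\binom NdK_1^d(\rho+K_1)^{N-d}\le(\rho+3K_1)^N\le2^{m_v}\rho^{2m_v},
\]
if we take $\rho=10K_1$. Summing over the $m_v$ and over $n$, we obtain
\[
\|F_j(W)\|_j^\rout\le\sum_{n\ge2}\big(4\|W\|_j^\rin\big)^n\le32\big(\|W\|^\rin_j\big)^2.
\]
Each term is a continuous polynomial in the kernels and in the $Z_i$. The partial sums are
uniformly bounded and converge, so their limit is analytic.
\end{proof}

\section{Construction of the Self-energy and the Schwinger Functions}

\subsection{The flow as a fixed point}

We look for a trajectory of \eqref{step} that starts from $-\lambda V$ plus a quadratic term and
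ends with no quadratic term. The unknowns are its increments $B=(B_0,\dots,B_J)$, which form a
Banach space with norm $\|B\|=\max_j\|B_j\|_j^\rout$. Given $B$, define
\begin{equation}\label{Wj}
(\psi^+,\Sigma\psi^-)=-\sum_{i=0}^JB_i^{(1)},\qquad
W_j=-\lambda V+(\psi^+,\Sigma\psi^-)+\sum_{i<j}B_i\quad(0\le j\le J+1).
\end{equation}
Then $W_j^{(1)}=-\sum_{i\ge j}B_i^{(1)}$, and in particular $W_{J+1}^{(1)}=0$.

\begin{lemma}\label{l:lin}
For $0\le j\le J$,
\[
\|W_j\|_j^\rin\le8\rho^4J^2|\lambda|+20\|B\|,\qquad \|\Sigma\|_0\le4J^{-2}\|B\| .
\]
\end{lemma}

\begin{proof}
We have $\|V\|_j^\rin\le8\rho^4J^2$. By \eqref{w1} and \eqref{w2}, the ratio
$\|B_i^{(m)}\|_j^\rin/\|B_i^{(m)}\|_i^\rout$ is at most
\[
\begin{cases}
2^m2^{-(j-i)(m-2)}\le8\cdot2^{i-j}&\text{if }m\ge3,\ i<j,\\
4/J&\text{if }m=2,\ i<j,\\
(2/J)(1+J2^{i-J})&\text{if }m=1,\ i\ge j.
\end{cases}
\]
The sums over $i$ are at most $8$, $4$ and $8$. This proves the first bound. The case $m=1$,
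$j=0$ gives $2\rho^2J^2\|\Sigma\|_0\le8\|B\|$.
\end{proof}

\begin{theorem}\label{t:fix}
There is a constant $c'>0$ with the following property. For $|\lambda|<r_T:=c'/J^2$ there is
$B(\lambda)$, analytic in $\lambda$, such that $W_{j+1}=W_j+F_j(W_j)$ for $0\le j\le J$, where the
propagators in $F_j$ are dressed with the measure $\Sigma$ of \eqref{Wj}. Moreover
\begin{equation}\label{Sigma}
\|B\|\le KJ^4|\lambda|^2,\qquad \|\Sigma\|_0\le KJ^2|\lambda|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\eps=\min(\eps_0/4,10^{-5})$ and $c'=\eps/(8\rho^4)$. For $\|B\|<\eps$ and $|\lambda|<r_T$,
Lemma \ref{l:lin} gives $\|\Sigma\|_0<\eps_0/J$ and $\|W_j\|^\rin_j<21\eps$. By Theorem
\ref{t:pc}, the map $\Phi_\lambda(B)=(F_j(W_j))_{j=0}^J$ is analytic in $(\lambda,B)$, and
\[
\|\Phi_\lambda(B)\|\le32(21\eps)^2\le\eps/4.
\]
By Cauchy's estimate its derivative in $B$ has norm at most $\frac13$ on the ball
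$\|B\|\le\eps/4$. So the iterates of $0$ converge, uniformly in $\lambda$, to an analytic fixed
point. It satisfies $\|B\|\le\frac32\|\Phi_\lambda(0)\|\le48(8\rho^4J^2|\lambda|)^2$.
\end{proof}

\subsection{Identification with the Hubbard model}

Let $\bar n$ be the diagonal matrix with entries $-G_{\alpha\alpha}(0)$, so that $|\bar n|\le K$.
Define
\begin{equation}\label{ct}
\delta E_L(\kk)=-\lambda\bar n-\hat\Sigma(0,\kk).
\end{equation}

\begin{proposition}\label{p:id}
For real $\lambda$ with $|\lambda|<r_T$, the counter-term \eqref{ct} is Hermitian, and the
corresponding Hamiltonian has
\begin{equation}\label{id}
S^c_2=G,\qquad \cE=\lambda\bar n+\hat\Sigma,\qquad \delta E_L+\cE=\hat R .
\end{equation}
For $p\ge2$, $S^c_{2p}$ is obtained, up to a sign and a factor $(p!)^2$, by attaching $G$ to every
leg of the kernel of $W_{J+1}^{(p)}$.
\end{proposition}

\begin{proof}
We first compare Taylor series at $\lambda=0$. Since $W_j=O(\lambda)$ and $F_j$ starts at second
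order, induction shows that each Taylor coefficient of $W_j$ is a polynomial in the fields. So at
each order the following identities involve finitely many graphs.

We have $e^{-\Delta_G}V=V-(\psi^+,\bar n\psi^-)$ and
$\hat\Sigma+\lambda\bar n=\hat R-\delta E_L$. The maps \eqref{step} telescope, because
$D_j=G_{j+1}+D_{j+1}$ and $D_J=0$. Hence
\begin{equation}\label{tele}
W_{J+1}=\log e^{\Delta_G}e^{U},\qquad
U=e^{-\Delta_G}W_0=-\lambda V-(\psi^+,\delta E_L\psi^-)+(\psi^+,R\psi^-).
\end{equation}
Thus $W_{J+1}$ is the sum of the amputated connected graphs with lines $G$ and vertices $U$. The
connected functions of this theory are obtained by attaching $G$ to each leg, and by adding $G$
in the case of two legs. As $W^{(1)}_{J+1}=0$, its two-point function is exactly $G$. Now sum
over the vertices $R$ on each line. This replaces the line by $G+G*R*G+\dots=C$. The identity
also holds at equal times, since $G-C$ is continuous. What remains is the sum of the connected
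graphs with lines $C$ and vertices $-\lambda V$ and $-\delta E_L$. By Duhamel's formula and
Wick's rule, this is the perturbation series of $H_L$. So the stated formulas hold as Taylor
series.

In particular
\begin{equation}\label{rec}
\delta E_L(\kk)=-\cE(0,\kk)\qquad\text{for all }\kk .
\end{equation}
As a function of independent arguments $\lambda$ and $\delta E$, the self-energy vanishes at
$\lambda=0$. So its coefficient of order $N$ involves only the coefficients of $\delta E_L$ of
order less than $N$, and \eqref{rec} determines $\delta E_L$ recursively. For a self-adjoint
Hamiltonian $\cE(k_0,\kk)^*=\cE(-k_0,\kk)$, so $\cE(0,\kk)$ is Hermitian. By induction, all
coefficients of $\delta E_L$ are Hermitian. The same induction shows that $\delta E_L$ inherits
the lattice and time reversal symmetries of the model.

For real $\lambda\in(-r_T,r_T)$ the partition function is therefore positive, and the Schwinger
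functions of $H_L$ are real analytic in $\lambda$. They have the same Taylor series as the
analytic functions we have constructed, so they coincide with them.
\end{proof}

\subsection{Proof of Theorem \ref{main}, (i) and (ii)}\label{s:limit}

We take $c$ so small that $\cR_T\subset\{|\lambda|<r_T\}$. By \eqref{Sigma}, Corollary \ref{c:G}
and Proposition \ref{p:id}, the functions $\delta E_L$, $\cE$ and $S^c_{2p}$ are analytic in
$|\lambda|<r_T$ and bounded uniformly in $L$. For $p\ge2$ one uses here the $L^1$ norm of $G$ on
one leg and its supremum on the others.

Unwind the recursion \eqref{rec}. Each Taylor coefficient of these functions, at fixed lattice
positions, becomes a finite sum of connected Feynman integrals with lines $C$, in which some
two-point subgraphs are evaluated at the frequencies $\pm\pi T$. At fixed $T$, the finite volume
propagator converges pointwise as $L\to\infty$ and is $O((1+|\xx|)^{-20})$ uniformly in $L$.
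Dominated convergence along a spanning tree shows that each coefficient converges to the
corresponding sum of infinite volume graphs. By Vitali's theorem the functions converge locally
uniformly in $\lambda$, and the limiting graphs form their Taylor series. This proves (i).

Let $\Sigma(k_0,\xx)$ be the Fourier transform of $\Sigma$ in time only. Since
$b_0\ge J^2T/2$, the bound \eqref{Sigma} gives
\begin{align}
\sum_\xx\big(1+|\xx|+J^2T|\xx|^2\big)\,|\Sigma(k_0,\xx)|&\le KJ^2|\lambda|^2,\label{m1}\\
\sum_\xx|\Sigma(k_0,\xx)-\Sigma(k_0',\xx)|&\le KJ^2|\lambda|^2\,|k_0-k_0'|.\label{m2}
\end{align}
Both bounds pass to the limit by Fatou's lemma, and \eqref{m1} shows that the spatial Fourier
transforms converge too. Condition (a) is \eqref{rec}. By \eqref{m2},
$|\hat R(k)|\le KJ^2|\lambda|^2|k_0|$, while $|\hat C(k)|\le1/|k_0|$. This gives condition (b)
with the stated bound, since $J\le K|\log T|$. The other bounds in (ii) follow directly from
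\eqref{ct}, \eqref{id}, \eqref{m1} and \eqref{m2}. \qed

\medskip
From \eqref{m1} we also see that $\cE$ and $\delta E$ are $C^2$ in $\kk$, and that
\begin{equation}\label{upper}
|\nabla_\kk^2\cE|+|\nabla^2_\kk\delta E|\le K|\lambda|^2/T\qquad(|\lambda|<r_T).
\end{equation}
These derivatives are analytic in $\lambda$, being bounded limits of finite sums over $\xx$.

\section{The Lower Bound}

In this section $L=\infty$. The equation $W^{(1)}_{J+1}=0$ at order $\lambda^2$ in \eqref{tele}
gives $\Sigma=\lambda^2\Sigma^{\rm sun}+O(\lambda^3)$, where
\[
\Sigma^{\rm sun}_{\alpha\alpha'}(x)=C_{\alpha\alpha'}(x)^2\,C_{\alpha'\alpha}(-x).
\]
Indeed, the sunset is the only two-point graph made of two Wick ordered vertices $V$. Fix
$\alpha,\alpha'$ and put
$\cA=T\,\partial_{k_1}^2\hat\Sigma^{\rm sun}_{\alpha\alpha'}(\pi T,\pi,\pi)$.

\begin{proposition}\label{p:sun}
There is $a_0>0$, independent of $\alpha$ and $\alpha'$, such that $\cA\to ia_0$ as $T\to0$.
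\end{proposition}

\subsection{The sunset graph}

\begin{proof}[Proof of Proposition \ref{p:sun}]
The hopping matrix is real and symmetric, so $C$ is real and
$C_{\alpha'\alpha}(-x)=-C_{\alpha\alpha'}(\beta-x_0,\xx)$. With $(t_1,t_2,t_3)=(t,t,1-t)$ we get
\begin{equation}\label{A}
\cA=\int_0^1dt\,e^{i\pi t}\sum_\xx(-1)^{x_1+x_2}\,x_1^2\prod_{l=1}^3C_{\alpha\alpha'}(\beta t_l,\xx).
\end{equation}

\emph{Step 1: truncation.} For $\gamma\in\{\frac32,3\}$, \eqref{box} and Minkowski's inequality give
\[
\Big(\int|\xx|^\gamma|C(x)|^3dx\Big)^{1/3}
\le K\sum_{j=0}^J\sum_{Q\in\cQ_j}2^{-j}\big(4^jA_Q^\gamma\big)^{1/3}\le K\beta^{(\gamma-1)/3}.
\]
Put $X=Tx_1$. For $0<\delta<1$, let $\cA_\delta$ be \eqref{A} restricted to
$\delta\le|X|\le1/\delta$. Outside this range
$x_1^2\le(\delta\beta)^{1/2}|\xx|^{3/2}+\delta T|\xx|^3$. Since $dt=T\,dx_0$, H\"older's
inequality gives
\begin{equation}\label{trunc}
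|\cA-\cA_\delta|\le K\delta^{1/2}.
\end{equation}

\emph{Step 2: the limit $T\to0$.} Let $f_t(u)=e^{-tu}/(1+e^{-u})$ and
\[
I(t,x_1,q)=(-1)^{x_1}\beta\int_0^{2\pi}\frac{dp}{2\pi}\,e^{-ipx_1}
f_t\big(\beta E(p,q)\big)_{\alpha\alpha'} .
\]
Insert \eqref{Cx} and sum over $x_2$. With $q_3=\pi-q_1-q_2$, this yields
\begin{equation}\label{Ad}
\cA_\delta=\int_0^1dt\,e^{i\pi t}\int\frac{dq_1dq_2}{(2\pi)^2}
\Big[\,T\sum_{x_1:\,\delta\le|X|\le1/\delta}X^2\prod_{l=1}^3I(t_l,x_1,q_l)\Big].
\end{equation}
The eigenvalues of $E$ are $\pm|\Omega|-1$, and the upper one has the spectral projection
\[
P=\frac12\begin{pmatrix}1&-\bar\Omega/|\Omega|\\-\Omega/|\Omega|&1\end{pmatrix}.
\]
As $p$ varies, $\Omega$ runs once around a circle, which misses the origin for almost every $q$.
So $|\Omega|$ is monotone on two arcs, and $\Omega/|\Omega|$ has total variation at most $2\pi$.
The function $f_t$ is unimodal with values in $[0,1]$. Hence $f_t(\beta E)$ has uniformly bounded
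variation in $p$, and $|I|\le K/|X|$. The bracket in \eqref{Ad} is therefore bounded by a constant
depending only on $\delta$. By dominated convergence, it suffices to find its limit for almost
every $(t,q_1,q_2)$.

Fix $0<t<1$ and $q\notin\pi\Z$. The function $p\mapsto|\Omega|-1$ has two zeros, $p=\pi$ and
$p=\pi+q$, with slopes $-\sin q$ and $\sin q$. Since $f_t$ decreases exponentially at $\pm\infty$,
only the upper band near these zeros contributes to the limit. Rescale $p$ by $T$ around each
zero. Dominated convergence and the formula
$\int e^{-zu}(1+e^{-u})^{-1}du=\pi/\sin\pi z$, valid for $0<\operatorname{Re}z<1$, give
\begin{equation}\label{I}
I(t,x_1,q)=P_{\alpha\alpha'}(\pi,q)\,g(t,X,q)
+e^{-iqx_1}P_{\alpha\alpha'}(\pi+q,q)\,g(t,-X,q)+o(1),
\end{equation}
uniformly in $x_1$, where
\[
g(t,X,q)=\frac1{2|\sin q|\,\sin\pi(t-iX/\sin q)},\qquad |g|\le\frac1{2\pi|X|}.
\]

Multiply out the three factors \eqref{I}. If the second term is chosen for a non-empty set $S$ of
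indices $l$, the product is $\exp(-ix_1\sum_{l\in S}q_l)$ times a smooth function of $X$. For
almost every $(q_1,q_2)$ we have $\sum_{l\in S}q_l\notin2\pi\Z$; for $S=\{1,2,3\}$ the sum is
$\pi$. Summation by parts shows that these products contribute $O(T)$ to the bracket. In the
remaining product $\Omega(\pi,q_l)=e^{-iq_l}$ and $q_1+q_2+q_3=\pi$, so
$\prod_lP_{\alpha\alpha'}(\pi,q_l)=\frac18$ for all $\alpha,\alpha'$. The sum over $x_1$ is a
Riemann sum, and we obtain
\begin{equation}\label{lim}
\lim_{T\to0}\cA_\delta=\frac1{64}\int\frac{dq_1dq_2}{(2\pi)^2}
\int_{\delta\le|X|\le1/\delta}\frac{X^2\,dX}{\prod_l|\sin q_l|}
\int_0^1\frac{e^{i\pi t}\,dt}{\prod_l\sin\pi(t-i\theta_l)},
\end{equation}
with $(\theta_1,\theta_2,\theta_3)=(X/\sin q_1,\,X/\sin q_2,\,-X/\sin q_3)$.

\emph{Step 3: the sign.} Add the contributions of $X$ and $-X$, substituting $t\to1-t$ in the
second. The integral over $t$ becomes $2iY$, where
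\[
Y=\int_0^1\frac{\sin\pi t\,dt}{\prod_l\sin\pi(t-i\theta_l)} .
\]
The integrand is meromorphic on the cylinder $\mathbb C/\Z$, has poles only at the points
$i\theta_l$, and tends to zero at both ends. If all $\theta_l$ have the same sign, we move the
contour to the end without poles and find $Y=0$. Otherwise one of them, $\theta$, has the sign
opposite to the other two, $\theta'$ and $\theta''$. Moving the contour across $i\theta$ gives
\[
Y=\frac{2\sinh\pi|\theta|}{\sinh\pi|\theta-\theta'|\,\sinh\pi|\theta-\theta''|}>0 .
\]
This case occurs whenever $\sin q_1\sin q_2<0$. So \eqref{lim} equals $ia_\delta$, where
$a_\delta>0$ increases as $\delta$ decreases. By \eqref{trunc}, $a_\delta$ has a finite limit
$a_0>0$ as $\delta\to0$, and $\cA\to ia_0$.
\end{proof}

\subsection{The higher orders}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The upper bound is \eqref{upper}. It shows that
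\[
\varphi(\lambda)=T\lambda^{-2}\,\partial_{k_1}^2\cE_{\alpha\alpha'}(\pi T,\pi,\pi)
\]
is analytic and bounded by $K$ in $|\lambda|<r_T$, and $\varphi(0)=\cA$. By the Schwarz lemma,
for $\lambda\in\cR_T$,
\[
|\varphi(\lambda)-\cA|\le2K|\lambda|/r_T\le K'c ,
\]
where $K'$ does not depend on $c$ or $T$. Choose $c<0.01$ so small that also $K'c\le a_0/4$.
Choose $T_1$ so that $|\cA-ia_0|\le a_0/4$ for $T<T_1$ and all $\alpha,\alpha'$. Then
$|\varphi|\ge a_0/2$ on $\cR_T$, which is \eqref{lower}.

At $k_0=\pi T$ we have $\delta E+\cE=\frac12[\hat\Sigma(\pi T,\kk)-\hat\Sigma(-\pi T,\kk)]$.
Replacing $\pi T$ by $-\pi T$ conjugates \eqref{A}. So the same argument applies to
$\delta E+\cE$, with $\varphi(0)=i\operatorname{Im}\cA$.
\end{proof}

\section{Conclusions and Perspectives}

We have constructed the honeycomb Hubbard model at van Hove filling for $|\lambda|<c/\log^2T$ and
shown that the second spatial derivatives of its self-energy have supremum of order exactly
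$|\lambda|^2/T$ throughout this domain. The construction uses the shape of the Fermi surface only
through the local factorization $e=pq\,u$. We therefore expect it to apply to the half-filled
square lattice as well.

As in \cite{RW}, the renormalized band matrix is prescribed and the bare one is computed from it;
the inverse problem is not treated. Apart from their main theorem, Rivasseau and Wang also state
that their counter-term is not uniformly $C^2$. We have not examined that question for the
counter-term \eqref{ct}.

\end{document}
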